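\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\bf\LARGE Three- and four-gluon Green functions at small momentum as an instanton counter}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The $p^4$ law of $\alpha_{\rm MOM}(p)$ measures the instanton density $n$ only if the radii are nearly equal and both correlations and quantum fluctuations are negligible. We construct projections $M_3$ and $M_4$ of the Landau gauge three- and four-gluon functions which give the exact formula $n=\sup M_3^4/M_4^3$ in a liquid with random color orientations. The supremum runs over superpositions of momenta from any given window. The formula holds for any distribution of radii and any correlation of positions and radii. It needs no knowledge of the profile, and it is unaffected by independent Gaussian or tree-level fluctuations. A linear version with $N$ momenta lowers the error due to a relative width $\delta$ of the radii from $O(\delta^2)$ to $O(\delta^{2N})$. We also treat correlated orientations, and we derive a parameter-free test of instanton dominance, which published descriptions of the lattice vertex fail at 0.5 GeV.

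\noindent P.A.C.S.: 12.38.Aw; 12.38.Gc; 12.38.Lg
\end{abstract}

\section{Introduction}

Boucaud {\it et al.}~\cite{detector} observed that the lattice three-gluon coupling grows like $k^4$ at momenta $k$ below 0.8 GeV. They showed that a liquid of uncorrelated instantons of equal radii gives $\alpha_{\rm MOM}=k^4/(18\pi n)$, and so read off the density $n$ without cooling.

Later studies~\cite{profile}--\cite{liquid} added a distribution of radii $\rho$. The best formula known to us is~\cite{profile,flow,liquid}
\beq\label{old}
\alpha_{\rm MOM}(k)=\frac{k^4}{18\pi n}\,
\frac{\av{\rho^9I(k\rho)^3}^2}{\av{\rho^6I(k\rho)^2}^3}\,,
\eeq
where $I$ is the Fourier transformed profile. The last factor tends to 1 at large $k$, a region usable only after smoothing the fields. At small $k$ it is estimated as $1+48\,\delta\rho^2/\bar\rho^2$ for a narrow distribution~\cite{flow}, so that a 15\% width already changes $n$ by a factor two. Correlations and quantum fluctuations are neglected. A Gaussian fluctuation would raise the inferred density by the cube of the ratio of the full propagator to its instanton part, whereas the width lowers it. The outcome is thus not even a bound on $n$.

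Meanwhile the lattice has given access to the non-classical form factors of the three-gluon vertex~\cite{facets}, to its general kinematics~\cite{complete}, and to the four-gluon vertex in special kinematics~\cite{colaco,soft}.

In this letter we show that {\it suitable components of the three- and four-gluon functions at small momentum determine $n$ exactly, whatever the radii and the positions of the instantons}, and that they do so in the presence of Gaussian and tree-level fluctuations. The result is analytical and holds within the sum ansatz on which (\ref{old}) also rests. We report no simulation.

Several ingredients are borrowed. Inferring the rate of a shot noise from its cumulants goes back to Campbell and Rice~\cite{rice}. Third and fourth cumulants are used for this purpose in physiology~\cite{fesce,neher}, and low-order moment tensors are used to resolve finite mixtures in statistics~\cite{tensor}. Multi-gluon vertices induced by one instanton are well known~\cite{cdg,lsz}. What we add are the projections that isolate the one-instanton term, the density formulae built on them, and the tensor test.

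We first define the projections and compute them in the liquid. We then extract the density, from a whole window and from a few momenta, and let the orientations be correlated. Finally we turn to published lattice results and conclude.

\section{Instanton background effect on gluon Green functions}

\subsection{Non-perturbative definition of $M_3$ and $M_4$}\label{defs}

Let $\widetilde A^a_\mu(p)=\int d^4x\,e^{ip\cdot x}A^a_\mu(x)$ be the $SU(3)$ field in Landau gauge. For momenta $p_j$ adding up to zero and polarisations $e_j$, the connected functions are
\beq
G^{a_1\ldots a_m}_{e_1\ldots e_m}=\lim_{V\to\infty}\frac1V
\Big\langle\prod_{j=1}^m e_j\cdot\widetilde A^{a_j}(p_j)\Big\rangle_c\,.
\eeq
We write $k_j=|p_j|$ and $\hat p_j=p_j/k_j$, and we take all momenta in the $(x_1,x_2)$ plane. With $\omega$ the unit vector along $x_3$, we use the two transverse polarisations
\beq
e_\perp=\omega\,,\qquad e_\parallel=\omega\times\hat p\,.
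\eeq

For three legs let $\Delta=\omega\cdot(p_1\times p_2)\neq0$. We define
\beq\label{M3}
M_3(k_1,k_2,k_3)=\frac{24\,k_2k_3}{i\Delta}
\left[G^{123}_{\parallel\perp\perp}
+\frac{2k_2k_3}{k_1^2+k_2^2+k_3^2}\,G^{123}_{\parallel\parallel\parallel}\right].
\eeq
For four legs with $\hat p_2\cdot\hat p_4\ne0$ we define
\beq\label{M4}
M_4(k_1,k_2,k_3,k_4)=\frac{720}{\hat p_2\cdot\hat p_4}\;
G^{3388}_{\parallel\perp\parallel\perp}\,.
\eeq
We also set $M_2(k,k)=8\,G^{(2)}(k^2)$, where $G^{(2)}$ is the scalar propagator.

Fix a window $W=[k_-,k_+]$ with $k_-<k_+<2k_-$. Any three lengths in $W$ form a non-degenerate triangle. Given four lengths in $W$, we put $p_2$ and $p_4$ at $120^\circ$. Then $|p_2+p_4|$ lies between $k_2$ and $k_4$, and it forms a triangle with $k_1$ and $k_3$. So $M_3$ and $M_4$ are defined for all arguments in $W$.

The tree-level tensor is $T^{tree}=(e_1\cdot e_2)\,(p_1-p_2)\cdot e_3+\hbox{cycl. perm.}$ For $e_1=e_\parallel$ one has $(p_2-p_3)\cdot e_1=2\Delta/k_1$, and cyclically. Hence
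\beq\label{tree}
T^{tree}_{\parallel\perp\perp}=\frac{2\Delta}{k_1}\,,\qquad
T^{tree}_{\parallel\parallel\parallel}=-\frac{\Delta\,(k_1^2+k_2^2+k_3^2)}{k_1k_2k_3}\,,
\eeq
and this tensor cancels in (\ref{M3}). The colors 3 and 8 commute, so any term with a color factor $f^{abe}f^{cde}$, in any order of the legs, vanishes in (\ref{M4}). This covers the contact vertex and one-gluon exchange. Thus {\it tree graphs contribute neither to $M_3$ nor to $M_4$, whatever scalar functions dress their propagators and vertices}.

\subsection{Solution in an instanton liquid}\label{sol}

The background is the sum ansatz of refs.~\cite{detector}--\cite{liquid},
\beq
B^a_\mu(x)=2\sum_iR_i^{a\alpha}\,\bar\eta^\alpha_{\mu\nu}\,
\frac{(x-z_i)_\nu}{(x-z_i)^2}\;\phi_{\sigma_i}(|x-z_i|)\,,
\eeq
with $\eta$ in place of $\bar\eta$ for anti-instantons. The label $\sigma$ stands for the radius and any other parameter of the radial profile. The orientation is $R^{a\alpha}=\frac12{\rm tr}(\lambda^aU\lambda^\alpha U^\dagger)$, with $U\in SU(3)$ and $\alpha=1,2,3$. The measured field is taken to be
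\beq
\widetilde A(p)=\zeta(k)\,\widetilde B(p)+\widetilde q(p)\,.
\eeq
Here $q$ is a fluctuation, and $\zeta$ is an unknown real, non-vanishing function, which absorbs $1/g_0$ and any renormalisation or screening of the legs. One instanton contributes to $e\cdot\widetilde A^a(p)$ the amount
\beq\label{one}
i\,w_\sigma(k)\,R^{a\alpha}\,\bar\eta^\alpha_{\mu\nu}e_\mu\hat p_\nu\,e^{ip\cdot z},
\qquad w_\sigma(k)=\zeta(k)\,\frac{16\pi^2}{k^3}\,u_\sigma(k)\,,
\eeq
where
\beq\label{u}
u_\sigma(k)=\frac{k^2}2\int_0^\infty r\,J_2(kr)\,\phi_\sigma(r)\,dr\,.
\eeq
In the notation of (\ref{old}), $16\pi^2u/k^3=\rho^3I(k\rho)$. We assume the following.
\begin{itemize}
\item[(A)] Centers, charges and shapes form a translation invariant ensemble of total density $n>0$, with finite fourth moments. They may be correlated in any way.
\item[(B)] Given these, the matrices $U_i$ are independent and Haar distributed.
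\item[(C)] The field $q$ has zero mean and is independent of $B$. Its propagator is arbitrary. Its connected three- and four-point functions are zero or have the dressed tree-level structure of section \ref{defs}.
\end{itemize}
Below, the average of a function of $\sigma$ is taken over the shapes present in the liquid.

Since $\eta^\alpha_{\mu\nu}=\bar\eta^\alpha_{\mu\nu}=\epsilon_{\alpha\mu\nu}$ for $\mu,\nu\le3$, both charges contribute $iw\,R^{a\alpha}v^\alpha e^{ip\cdot z}$ in our kinematics, with $v=e\times\hat p$. Explicitly,
\beq\label{v}
v_\parallel=-\omega\,,\qquad v_\perp=\omega\times\hat p\,.
\eeq

We need the Haar averages up to order four. They are invariant under $SU(3)$ on the Latin indices and under $SO(3)$ on the Greek ones. Together with $R^{a\alpha}R^{a\beta}=\delta^{\alpha\beta}$ and $f^{abc}R^{a\alpha}R^{b\beta}R^{c\gamma}=\epsilon^{\alpha\beta\gamma}$, this gives
\beq\label{haar3}
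\av{R}=0,\quad \av{R^{a\alpha}R^{b\beta}}=\tfrac18\delta^{ab}\delta^{\alpha\beta},\quad
\av{R^{a\alpha}R^{b\beta}R^{c\gamma}}=\tfrac1{24}f^{abc}\epsilon^{\alpha\beta\gamma}.
\eeq
At order four, put $x^\alpha=R^{3\alpha}$ and $y^\alpha=R^{8\alpha}$. Then
\beq\label{haar4}
\av{x^\alpha x^\beta y^\gamma y^\delta}=C_1\,\delta^{\alpha\beta}\delta^{\gamma\delta}
+C_2\,(\delta^{\alpha\gamma}\delta^{\beta\delta}+\delta^{\alpha\delta}\delta^{\beta\gamma}).
\eeq
Let $\chi$ be the third column of $U$ and $\Pi=1-\chi\chi^\dagger$. Completeness of the Pauli matrices gives
\[
R^{a\alpha}R^{b\alpha}=\tfrac12{\rm tr}(\lambda^a\Pi\lambda^b\Pi)
-\tfrac14{\rm tr}(\lambda^a\Pi)\,{\rm tr}(\lambda^b\Pi).
\]
In terms of $X=\chi^\dagger\lambda^3\chi$ and $Y=\chi^\dagger\lambda^8\chi$ this reads
\[
x^2=\frac13-\frac Y{\sqrt3}+\frac{X^2}4,\qquad
y^2=\frac13+\frac Y{\sqrt3}+\frac{Y^2}4,\qquad
x\cdot y=-\frac X{\sqrt3}+\frac{XY}4 .
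\]
The $|\chi_j|^2$ are uniform on the simplex. So $Y=(3t-2)/\sqrt3$, where $t$ has density $2t$ on $[0,1]$, and $X$ is uniform on $[-t,t]$. Therefore
\[
\av Y=0,\quad\av{X^2}=\av{Y^2}=\frac16,\quad
\av{X^2Y}=-\av{Y^3}=\frac1{15\sqrt3},\quad\av{X^2Y^2}=\frac1{45}.
\]
The two contractions of (\ref{haar4}) become
\[
9C_1+6C_2=\av{x^2y^2}=\frac{23}{240},\qquad
3C_1+12C_2=\av{(x\cdot y)^2}=\frac{11}{240},
\]
whence $C_2=1/720$.

We now compute the Green functions. Cumulants of independent fields add, so $q$ drops out of $M_3$ and $M_4$. For $B$, we keep the instantons centered in a volume $V$ and average first over the orientations, at fixed positions and shapes. A term in which some instanton carries exactly one leg vanishes, because $\av R=0$.

With three legs, only the terms with all legs on one instanton remain. Their phases cancel, and (\ref{haar3}) gives
\beq\label{G3}
G^{123}_{e_1e_2e_3}=-\frac{i}{24}\det(v_1,v_2,v_3)\;n\,\av{w(k_1)w(k_2)w(k_3)}.
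\eeq
The determinant is $0$ for $\parallel\parallel\parallel$ and $-\Delta/(k_2k_3)$ for $\parallel\perp\perp$.

With four legs, two instantons may also carry two legs each. These terms depend on the unknown pair distribution, but they vanish in the component (\ref{M4}). The pairing $(12)(34)$ is proportional to $v_1\cdot v_2=0$, and the other two pairings to $\delta^{38}=0$. The disconnected parts vanish for the same reasons. In the one-instanton term, (\ref{haar4}) leaves only $C_2(v_1\cdot v_3)(v_2\cdot v_4)=\hat p_2\cdot\hat p_4/720$. We have obtained
\beq\label{moments}
M_m(k_1,\ldots,k_m)=n\,\av{w(k_1)\cdots w(k_m)}\,,\qquad m=3,4.
\eeq
If $q=0$, the same argument gives $M_2(k,k)=n\av{w(k)^2}$. {\it Under {\rm (A)--(C)}, eq.~{\rm (\ref{moments})} is exact at any density: no multi-instanton term has been neglected.}

\subsection{The density}\label{dens}

Choose momenta $k_1,\ldots,k_N$ in $W$ and real numbers $c_1,\ldots,c_N$, and form the measurable quantities
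\beq
M_m[c]=\sum_{j_1\ldots j_m}c_{j_1}\cdots c_{j_m}\,M_m(k_{j_1},\ldots,k_{j_m})\,,
\qquad n[c]=\frac{M_3[c]^4}{M_4[c]^3}\,,
\eeq
leaving out those $c$ for which $M_4[c]=0$. With $f_\sigma=\sum_jc_jw_\sigma(k_j)$, eq.~(\ref{moments}) says that $M_m[c]=n\av{f^m}$. H\"older's inequality then gives
\beq\label{bound}
n[c]=n\,\frac{\av{f^3}^4}{\av{f^4}^3}\le n\,.
\eeq
Equality holds when $f$ does not depend on $\sigma$. Maximising $n[c]$ therefore searches for a momentum filter that responds equally to all instantons, and the search requires no knowledge of their shapes.

To show that the search succeeds we need one regularity assumption.
\begin{itemize}
\item[(D)] The functions $u_\sigma$ are holomorphic and bounded, uniformly in $\sigma$, on a connected open set $\Omega\supset(0,\infty)$, and $u_\sigma(k)\to1$ as $k\to+\infty$.
\end{itemize}
The limit expresses the topological condition $\phi(0)=1$, as in ref.~\cite{flow}. For the BPST profile $\phi=\rho^2/(r^2+\rho^2)$ one has
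\beq\label{bpst}
u=1-\tfrac12(k\rho)^2K_2(k\rho)\,,
\eeq
and (D) holds on the sector $|\arg k|<\pi/4$ for every distribution of radii. For an exponentially screened profile, two integrations by parts in (\ref{u}) give
\[
u=1+\tfrac12\int_0^\infty J_0(kr)\,(3\phi'+r\phi'')\,dr\,.
\]
Since $|J_0(z)|\le e^{|{\rm Im}\,z|}$, (D) holds on the strip $|{\rm Im}\,k|<\mu$ whenever $\int e^{\mu r}|3\phi'+r\phi''|\,dr$ is bounded uniformly in $\sigma$. This includes the profile fitted in ref.~\cite{profile}, for radii in a compact part of $(0,\infty)$.

Let $g_\sigma$ be any function with $\av{|g|^{4/3}}<\infty$ and $\av{g\,w(k)}=0$ for all $k\in W$. The function $\av{g\,u(k)}$ is holomorphic on $\Omega$ and vanishes on $W$, so it vanishes on the whole positive axis. Letting $k\to\infty$, dominated convergence gives $\av g=0$. Hence every continuous linear form on $L^4$ that annihilates the $w(k)$, $k\in W$, also annihilates the constant 1. By the Hahn--Banach theorem there is a sequence of filters with $\av{(f-1)^4}\to0$. Along it $\av{f^3}$ and $\av{f^4}$ tend to 1. With (\ref{bound}), this proves our main result:
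\beq\label{main}
\boxed{\;n=\sup_{N,\ k_j\in W,\ c_j}\ \frac{M_3[c]^4}{M_4[c]^3}\;}
\eeq
{\it Under {\rm (A)--(D)}, eq.~{\rm (\ref{main})} holds in any window $W$, however narrow and however far in the infrared, and each trial filter gives a lower bound on $n$.} The distribution of radii, the profile, the positional correlations, $\zeta$ and $q$ have all disappeared.

\subsection{A finite number of momenta}\label{finite}

At finite precision, an upper bound on $n$ needs some information on the radii, since a very small instanton has $u\simeq(k\rho)^2/4$ and is almost invisible. Suppose that $0<f_{\min}\le f_\sigma\le f_{\max}$, and let $\ell=\ln(f_{\max}/f_{\min})$. The second derivative of $L(t)=\ln\av{f^t}$ is a variance of $\ln f$, so it is at most $\ell^2/4$. Thus $L(t)-\ell^2t^2/8$ is concave. Comparing $t=0,3,4$ gives $4L(3)-3L(4)\ge-3\ell^2/2$, that is
\beq\label{twosided}
n[c]\le n\le n[c]\;e^{3\ell^2/2}.
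\eeq

As an illustration, take BPST radii distributed in any way between 0.2 and 0.4 fm, and the momenta 2.5 and 4 fm$^{-1}$ (0.49 and 0.79 GeV). With $\rho$ in fm, consider $f=u(4\rho)-1.863\,u(2.5\rho)$. From tabulated values of $K_2$, it equals 0.0249 at both ends and has a single maximum, 0.0329, near 0.3 fm. So the best filter on these two momenta gives $n\le1.13\,n[c]$. By contrast, for an equal mixture of the two extreme radii, the $k^4$ law at 0.49 GeV returns $0.61\,n$, even with $q=0$. The price is statistical: $f$ is about ten times smaller than its two terms, and this cancellation occurs on every leg.

The maximisation can be replaced by linear algebra. Take $m=3$, or else $m=2$ if $q=0$, and solve the $N$ equations
\beq\label{linear}
\sum_{l=1}^NM_{m+1}(k_j,\ldots,k_j,k_l)\,c_l=M_m(k_j,\ldots,k_j)\,,
\qquad\hbox{then set}\quad n_N=M_3[c].
\eeq
The choice $m=2$ uses only the propagator and the three-gluon function. For $N=1$ it gives $M_2^3/M_3^2=k^4/(18\pi\alpha_{\rm MOM})$, the estimator of ref.~\cite{detector} (see section \ref{latt}). By (\ref{moments}), the equations (\ref{linear}) state that
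\beq\label{galerkin}
\av{w(k_j)^m\,(f-1)}=0\,,\qquad j=1,\ldots,N.
\eeq

Suppose first that there are $N$ shapes and that the matrices $w_\sigma(k_j)$ and $w_\sigma(k_j)^m$ are invertible. Then (\ref{galerkin}) has the unique solution $f=1$, and {\it $n_N=n$ exactly}.

Suppose next that the shape is a smooth function of the radius $\rho=\rho_0(1+\delta\,\xi)$, where $\xi$ is bounded, has a fixed law and takes at least $N$ values. Assume that the matrices $\partial_\rho^rw(k_j)$ and $\partial_\rho^r[w(k_j)^m]$, $0\le r<N$, are invertible at $\rho_0$. By Taylor's formula, the span of the $w(k_j)$ has a basis $a_r=\xi^r+O(\delta^{N-r})$, and the span of the $w(k_j)^m$ has a basis $b_r$ of the same form. Writing $f=a_0+\sum_s\gamma_sa_s$, eq.~(\ref{galerkin}) becomes
\[
\sum_s\av{b_ra_s}\,\gamma_s=\av{b_r(1-a_0)}=O(\delta^N).
\]
The matrix on the left tends to $\av{\xi^{r+s}}$, which is positive definite. Hence $f-1=O(\delta^N)$. Using (\ref{galerkin}) once more, $\av{f-1}=\av{(1-b_0)(f-1)}=O(\delta^{2N})$. Expanding $\av{f^3}$ around 1, we find
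\beq\label{order}
n_N=n\,\big[1+O(\delta^{2N})\big].
\eeq
{\it Each added momentum removes two more powers of the width, without the width or the profile being known.}

For the BPST profile, the invertibility conditions hold for generic momenta in any window. The determinants are analytic in the $k_j$, so it suffices to check that the relevant functions of $k$ are linearly independent on $(0,\infty)$. For distinct radii this follows from the distinct decay rates $e^{-k\rho}$ of $1-u^m$. A relation among the $\partial_\rho^r u^m$ cannot involve $r=0$, as $k\to\infty$ shows. It would thus be a homogeneous Euler equation for $1-u^m$, and no non-zero solution of such an equation decays exponentially. The same holds for $m=1$.

\subsection{Correlated color orientations}\label{corr}

The dipole force between instantons violates (B). We examine this first in the mean field approximation and then in general.

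The dipole force is generated by coupling each instanton exponentially to a gluon field $a$~\cite{cdg}:
\beq
S_{\rm eff}[a]=S[a]-n\int d^4z\,\Big\langle\exp\!\int\!\frac{d^4p}{(2\pi)^4}\,
K(k)\,\widetilde a(-p)\cdot\widetilde B_z(p)\Big\rangle .
\eeq
Here $B_z$ is the field of one instanton at $z$, averaged over charge, shape and $U$; $K$ is the kinetic kernel; and $S$ is the Yang--Mills action for transverse fields. The mean field approximation is the sum of all tree graphs, to all orders in $n$.

The term linear in $a$ vanishes. The quadratic term changes the propagator into some $D(k)$. The cubic and quartic terms are the one-instanton averages of section \ref{sol}, with a factor $K$ on each leg. All cubic vertices are proportional to $f^{abc}$, so the exchange graphs drop out of $M_4$, including those that join two instantons. Therefore (\ref{moments}) holds for the field $a$ with $\zeta=DK$. As long as $DK$ is finite and non-zero in $W$, {\it eq.~{\rm (\ref{main})} is unchanged by mean field orientation correlations}.

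Now let the correlations be arbitrary, keeping (A), (C), (D) and global color invariance. We only ask that they decay. More precisely, the connected $r$-body densities $h_r$, $r=2,3,4$, multiplied by $\exp(\varepsilon\max|z_i-z_j|)$ for some $\varepsilon>0$, must be absolutely integrable over relative positions, charges, shapes and orientations.

A connected function is then a sum over the partitions of its legs into blocks~\cite{dvj}. In the term with $r$ blocks, each block is placed on one instanton, and the product of the amplitudes (\ref{one}) is integrated against $h_r$. Fix a quadrilateral $p_1,\ldots,p_4$ as in section \ref{defs}, with four different lengths inside $W$, so that no proper subset of the momenta adds up to zero. Scale it by $s$ and consider
\beq
\nu(s)=\frac{\prod_{j=1}^4M_3(sk_j,sk_j,sk_j)}{M_4(sk_1,sk_2,sk_3,sk_4)^3}\,.
\eeq
The factors $16\pi^2\zeta/k^3$ cancel in $\nu$, so we may replace $w$ by $u$. Every term is then holomorphic in $s$ near the positive axis, by (D) and the exponential weight.

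As $s\to\infty$, the one-block term of each $M_m$ tends to $n$. Every other term contains the Fourier transform of some $h_r$ at a momentum that grows like $s$. It tends to zero, by the Riemann--Lebesgue lemma and dominated convergence. So $\nu$ is a ratio of analytic functions on $(0,\infty)$, with $\nu(\infty)=n$, and it is fixed by its values near $s=1$. We conclude that {\it two such liquids with the same $M_3$ and $M_4$ in $W$ have the same density, whatever their color correlations}. This is a uniqueness statement only: the bound (\ref{bound}) need not survive in this generality.

\section{Lattice three-gluon vertex}\label{latt}

The same computation provides a test of instanton dominance. At the symmetric point $k_j=k$, the three-gluon function has two form factors,
\beq
G^{abc}=if^{abc}\left[G_1\,T^{tree}+G_2\,
\frac{(p_2-p_3)\cdot e_1\;(p_3-p_1)\cdot e_2\;(p_1-p_2)\cdot e_3}{k^2}\right].
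\eeq
The coupling $\alpha_{\rm MOM}=k^6G_1^2/[4\pi(G^{(2)})^3]$ involves only the first. From (\ref{tree}) and $\Delta^2=3k^4/4$ we get
\beq
G^{123}_{\parallel\perp\perp}=\frac{2i\Delta}k\,G_1,\qquad
G^{123}_{\parallel\parallel\parallel}=\frac{3i\Delta}k\,(2G_2-G_1),\qquad
M_3=96\,k\,G_2 .
\eeq
For the liquid alone, (\ref{G3}) gives $G_1=n\av{w^3}/(48k)$, in agreement with ref.~\cite{detector}. It also gives $G^{123}_{\parallel\parallel\parallel}=0$. In terms of the amputated form factors $\Gamma_i\propto G_i/(G^{(2)})^3$, this is
\beq\label{test}
\Gamma_2(k)=\tfrac12\,\Gamma_1(k)\,.
\eeq
{\it This relation has no free parameter and holds for any density, profile and radii.} It corresponds to the tensor structure of the operator $f^{abc}F^a_{\mu\nu}F^b_{\nu\rho}F^c_{\rho\mu}$, which is known to be induced by an instanton~\cite{lsz}.

The test is also insensitive to the two-body density $h_2$ of section \ref{corr}. By color invariance $G^{123}=f^{abc}G^{abc}/24$. If two $\parallel$ legs sit on the same instanton, (\ref{v}) gives a factor $f^{abc}R^{a3}R^{b3}=0$. Within the sum ansatz, only an orientation dependent three-body correlation can spoil (\ref{test}).

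Both form factors have been computed on thermalised quenched lattices, in this same basis, by Aguilar {\it et al.}~\cite{facets}. Below 0.5 GeV they describe $\Gamma_1$ by a logarithm with slope $d\Gamma_1/d\ln k^2=0.110(6)$, and $\Gamma_2$ by the constant $-0.006(5)$. These numbers are Schwinger--Dyson estimates, and they report that the slopes fitted to their data agree with them. The zero of $\Gamma_1$ lies between 0.1 and 0.2 GeV~\cite{zero}, so that $\Gamma_1(0.5\ {\rm GeV})$ is about 0.20 to 0.35. Eq.~(\ref{test}) would then require
\beq
\Gamma_2(0.5\ {\rm GeV})\simeq0.10\ \hbox{to}\ 0.18\,,
\eeq
instead of a value near zero. The dominance of the tree-level tensor in general kinematics~\cite{complete} points the same way.

We have used the published parametrisations and not the data points, so we attach no statistical significance to this comparison. Taken at face value, it means that a liquid with random orientations does not saturate the thermalised vertex at 0.5 GeV, which is inside the range where the $k^4$ law is fitted. It does not mean that instantons are absent. Under (A)--(C), their share of $\Gamma_1$ is $2\Gamma_2/\Gamma_1$ and the rest is due to $q$, which enters $\alpha_{\rm MOM}$ but not (\ref{main}). Loop corrections, which lie outside (C), also contribute to $\Gamma_2$.

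To our knowledge the component (\ref{M4}) has not been measured, so we quote no new value of $n$. The nearest application is to flowed configurations. Wherever (\ref{test}) is found to hold there, eq.~(\ref{linear}) with $m=N=2$ can be applied. It needs only the propagator and isosceles three-gluon kinematics, and its error is $O(\delta^4)$.

\section{Conclusion and discussion}

\begin{itemize}
\item The projections $M_3$ and $M_4$ isolate the one-instanton term exactly, for any correlation of positions and radii, in the presence of independent Gaussian and tree-level fluctuations.
\item In any momentum window they give
\[
n=\sup_c\,M_3[c]^4/M_4[c]^3 ,
\]
with the two-sided estimate (\ref{twosided}) for a given filter. The linear scheme (\ref{linear}) is generically exact for $N$ shapes, and it has an error $O(\delta^{2N})$ for a narrow distribution.
\item The formula survives mean field color correlations. For arbitrary exponentially decaying correlations, the window still determines $n$ uniquely.
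\item A pure liquid obeys $\Gamma_2=\Gamma_1/2$. Published descriptions of thermalised lattice data do not satisfy this at 0.5 GeV.
\end{itemize}

{\it Within the sum ansatz, the instanton density is thus fixed by the infrared gluon Green functions, with no model for the radii or the profile and no assumption that the propagator is classical.}

We have not shown that the Yang--Mills vacuum satisfies our assumptions. Loops, fluctuations that depend on the background, and non-linear terms beyond the sum ansatz are not removed by $M_3$ and $M_4$. How large are they below 1 GeV? How many momenta can be combined before statistical errors take over? And at what flow time does $\Gamma_2/\Gamma_1$ approach one half?

\begin{thebibliography}{99}
\bibitem{detector} Ph.~Boucaud, F.~De Soto, A.~Le Yaouanc, J.P.~Leroy, J.~Micheli, H.~Moutarde, O.~P\`ene and J.~Rodr\'{\i}guez-Quintero, JHEP 04 (2003) 005, hep-ph/0212192.
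\bibitem{profile} Ph.~Boucaud {\it et al.}, Phys. Rev. D70 (2004) 114503, hep-ph/0312332.
\bibitem{semi} Ph.~Boucaud, F.~De Soto, A.~Le Yaouanc and J.~Rodr\'{\i}guez-Quintero, JHEP 03 (2005) 046, hep-ph/0410347.
\bibitem{flow} A.~Athenodorou, Ph.~Boucaud, F.~De Soto, J.~Rodr\'{\i}guez-Quintero and S.~Zafeiropoulos, {\it Gluon Green functions free of quantum fluctuations}, arXiv:1604.08887.
\bibitem{liquid} A.~Athenodorou, Ph.~Boucaud, F.~De Soto, J.~Rodr\'{\i}guez-Quintero and S.~Zafeiropoulos, {\it Instanton liquid properties from lattice QCD}, arXiv:1801.10155.
\bibitem{facets} A.C.~Aguilar, F.~De Soto, M.N.~Ferreira, J.~Papavassiliou and J.~Rodr\'{\i}guez-Quintero, {\it Infrared facets of the three-gluon vertex}, arXiv:2102.04959, eqs.~(7), (32), (33).
\bibitem{complete} F.~Pinto-G\'omez, F.~De Soto and J.~Rodr\'{\i}guez-Quintero, arXiv:2404.08777.
\bibitem{colaco} M.~Cola\c{c}o, O.~Oliveira and P.J.~Silva, arXiv:2401.12008.
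\bibitem{soft} A.C.~Aguilar {\it et al.}, {\it Nonperturbative four-gluon vertex in soft kinematics}, arXiv:2408.06135.
\bibitem{rice} S.O.~Rice, Bell Syst. Tech. J. 23 (1944) 282.
\bibitem{fesce} R.~Fesce, J.R.~Segal and W.P.~Hurlbut, J. Gen. Physiol. 88 (1986) 25.
\bibitem{neher} E.~Neher and T.~Sakaba, J. Neurosci. 21 (2001) 9638.
\bibitem{tensor} A.~Anandkumar, R.~Ge, D.~Hsu, S.M.~Kakade and M.~Telgarsky, J. Mach. Learn. Res. 15 (2014) 2773.
\bibitem{cdg} C.G.~Callan, R.~Dashen and D.J.~Gross, Phys. Rev. D17 (1978) 2717.
\bibitem{lsz} W.-Y.~Liu, E.~Shuryak and I.~Zahed, arXiv:2404.03047; E.~Shuryak and I.~Zahed, arXiv:2604.04803.
\bibitem{dvj} D.J.~Daley and D.~Vere-Jones, {\it An Introduction to the Theory of Point Processes}, vol.~I, Springer (2003), ch.~5 (factorial cumulant measures).
\bibitem{zero} Ph.~Boucaud, F.~De Soto, J.~Rodr\'{\i}guez-Quintero and S.~Zafeiropoulos, Phys. Rev. D95 (2017) 114503, arXiv:1701.07390.
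\end{thebibliography}

\end{document}
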